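\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Bb}{\mathcal B}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Gg}{\mathcal G}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\sid}{\mathbf{Sid}}
\newcommand{\gl}{\boldsymbol{g\!l}}
\newcommand{\unc}{\boldsymbol{\chi}}
\newcommand{\proj}{\boldsymbol{\lambda}}

\begin{document}

\title[Degree-free Bohnenblust--Hille asymptotics]{Degree-free Bohnenblust--Hille asymptotics\\
and local constants on the Boolean cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the tail of the Fourier spectrum of a bounded function of degree $d$ on the Boolean cube
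obeys a Bohnenblust--Hille estimate with a universal constant. If $M$ is large in terms of $d$, then
such a function $f$ lies within $L_2$-distance $CM^{-1/(2d)}\|f\|_\infty$ of a function with $M$
Fourier coefficients. Consequently, the largest Sidon constant of a family of $M$ sets of size at most
$d$ is $M^{(d-1)/(2d)}$ up to universal factors. As the dimension tends to infinity, we determine the
Fourier growth of these functions at each level $k$ up to a factor $k^{1/4}$, and the Sidon constant
of the $d$-homogeneous functions agrees with the projection constant of the $(d-1)$-homogeneous ones
up to a factor $d^{1/4}$. In contrast, the Gordon--Lewis and unconditional basis constants turn out to
be exponentially smaller.
\end{abstract}

\subjclass[2020]{Primary: 06E30, 46B07. Secondary: 42C10, 43A46}
\keywords{Bohnenblust--Hille inequality, Boolean cube, Sidon constants, Fourier growth.}
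\maketitle

\section{Introduction}

This article is about the size of the Fourier coefficients of bounded functions of low degree on
$\{-1,+1\}^N$, and about the Banach space invariants which measure it. We write
\[
f(x)=\sum_{S\subset[N]}\widehat f(S)\,x^S,\qquad x^S=\prod_{i\in S}x_i,\qquad [N]=\{1,\dots,N\}.
\]
For a family $\Ss$ of subsets of $[N]$, let $\Bb^N_\Ss$ be the span of the real functions $x^S$,
$S\in\Ss$, with the supremum norm. The families $\{|S|=d\}$ and $\{|S|\le d\}$ give the spaces
$\Bb^N_{=d}$ and $\Bb^N_{\le d}$.

Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite{DGMMM} compared the Sidon, projection and
Gordon--Lewis constants of these spaces. They proved that
\begin{equation}\label{source}
\sid(\Bb^N_{=d})\le C^d\,\proj(\Bb^N_{=d-1})
\qquad\text{and}\qquad
\gl(\Bb^N_{=d})\le\sid(\Bb^N_{=d})\le e^d\,\gl(\Bb^N_{=d}),
\end{equation}
and they computed the asymptotics of the projection constant for fixed $d$ and $N\to\infty$. For Sidon
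constants of large families they relied on the Bohnenblust--Hille inequality
\begin{equation}\label{BH}
\Big(\sum_{S}|\widehat f(S)|^{\frac{2d}{d+1}}\Big)^{\frac{d+1}{2d}}\le B_d\,\|f\|_\infty,
\qquad f\in\Bb^N_{\le d}.
\end{equation}

The main question about \eqref{BH} is whether the best constant $B_d$ really has to grow with $d$.
Defant, Masty{\l}o and P\'erez \cite{DMP} obtained $B_d\le C^{\sqrt{d\log d}}$, a bound which found
applications in learning theory \cite{EI}. Following the work of Pellegrino and Teixeira \cite{PT} on
the polydisc, polynomial bounds were given by Ivanisvili \cite{Iv} and by Slote, Tseng and Volberg
\cite{STV}, the latter being $B_d\le Cd^{2.943}$. Two standard consequences of \eqref{BH} are that $f$
has an $M$-term approximation with $L_2$-error $B_dM^{-1/(2d)}\|f\|_\infty$, and that
$\sid(\Bb^N_\Ss)\le B_d|\Ss|^{(d-1)/(2d)}$ if all sets in $\Ss$ have size at most $d$.

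We prove that both consequences hold with a universal constant in place of $B_d$, as soon as $M$ and
$|\Ss|$ are large in terms of $d$. The main result is Theorem~\ref{main}, which treats every level
separately: for $f\in\Bb^N_{\le d}$, $1\le k\le d$ and $M\ge M_0(d)$, there is a family $\Tt$ of at
most $M$ sets with
\[
\Big(\sum_{|S|=k,\ S\notin\Tt}\widehat f(S)^2\Big)^{1/2}
\le 250\,\frac dk\,M^{-\frac1{2k}}\,\|f\|_\infty .
\]
This is uniform in $N$, and Theorem~\ref{families} shows that it is optimal for all $d\ge k\ge2$,
apart from the number $250$.

We then return to \eqref{source}. In Theorem~\ref{sidproj} we find that, for all large $N$,
\[
c\,\proj(\Bb^N_{=d-1})\le\sid(\Bb^N_{=d})\le\sid(\Bb^N_{\le d})\le C\,d^{1/4}\,\proj(\Bb^N_{=d-1}).
\]
The lower bound comes from an explicit construction, which beats the bound given by random signs by
the factor $d^{1/4}$. More generally, Theorem~\ref{growth} shows that, for large $N$, the maximum of
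$\sum_{|S|=k}|\widehat f(S)|$ over the unit ball of $\Bb^N_{\le d}$ is
$\frac dk\binom N{k-1}^{1/2}$ up to a factor $Ck^{1/4}$. For this quantity Iyer, Rao, Reis, Rothvoss
and Yehudayoff \cite{IRRRY} proved the upper bound $d^ke^{k(k+1)/2}N^{(k-1)/2}$, and in \cite{STV} the
dependence on $d$ is $d^{3/2}$ at level two and $d^{5/3}$ at level three. The second comparison in
\eqref{source} behaves differently. By Theorem~\ref{glthm}, for all large $N$,
\[
\sid(\Bb^N_{=d})\ge c\,d^{-1/4}\,2^{d/2}\,\gl(\Bb^N_{=d}),
\]
so there an exponential factor is unavoidable.

The proofs of the polynomial bounds for $B_d$ split the degree repeatedly and lose a constant at each
step. We use no induction on the degree. A Bernstein inequality for commutators, which is linear in
$d$, lets us test the derivatives of $f$ against the sines of the derivatives of any other function.
We choose for this function the part of $f$ with small coefficients. Boundedness of $f$ forces most of
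its derivatives to behave like polynomials of degree \emph{two} in Gaussian variables, whatever $d$
is, and so they satisfy a moment comparison with a universal constant.

The limits of these results should be stated clearly. We do not prove that $\sup_dB_d<\infty$. The
threshold $M_0(d)$ comes from a compactness argument and we give no value for it, whereas the upper
bounds quoted from earlier work hold without a threshold. The gap $d^{1/4}$ for the full families also
remains.

\section{Preliminaries}

All function spaces are real unless we say otherwise. The letters $c,C$ denote positive universal
constants, and $C_d$ denotes a constant depending only on $d$.

\subsection{Derivatives and moments}

Expectations and $L_q$-norms refer to the uniform measure on the cube. We identify a function with
its multi-affine extension to $[-1,1]^N$, which has the same supremum norm. Its derivatives are
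$\partial_if=\sum_{S\ni i}\widehat f(S)x^{S\setminus\{i\}}$, and
$\|\partial_if\|_\infty\le\|f\|_\infty$. For $f\in\Bb^N_{\le d}$ and $q\ge2$, hypercontractivity
\cite[Chapter~9]{OD} gives
\begin{equation}\label{hyper}
\|f\|_q\le(q-1)^{d/2}\|f\|_2,\qquad \|f\|_2\le e^d\|f\|_1 .
\end{equation}
If $u$ and $v$ are homogeneous of degrees $a$ and $b$, we denote the $(a+b)$-homogeneous part of $uv$
by
\[
u\diamond v=\sum_{S\cap T=\emptyset}\widehat u(S)\widehat v(T)\,x^{S\cup T}.
\]
This product is commutative and associative. The constants in the next lemma are poor, but they will
only affect thresholds and error terms. The use of Markov's inequality in its proof is standard, see
\cite{FHKL}.

\begin{lemma}\label{crude}
Let $R=2d^2e^d$ and $f\in\Bb^N_{\le d}$. Then $\sum_i\|\partial_if\|_2\le R\|f\|_\infty$. Moreover, if
$u_1,\dots,u_r$ are homogeneous of positive degrees, then
\[
\big|\EE[f\,(u_1\diamond\dots\diamond u_r)]\big|
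\le r^dR^r\,\|f\|_\infty\prod_{l=1}^r\max_i\|\partial_iu_l\|_2 .
\]
\end{lemma}

\begin{proof}
For $x,y\in\{-1,+1\}^N$, Markov's inequality for $t\mapsto f((1-t)x+ty)$ on $[0,1]$ gives
$|\nabla f(x)\cdot(y-x)|\le2d^2\|f\|_\infty$. Comparing $y$ with $-y$, we get
$\sum_i|\partial_if(x)|\le2d^2\|f\|_\infty$, and \eqref{hyper} yields the first claim.

If $u$ is $a$-homogeneous, then $a\,\EE[fu]=\sum_i\EE[\partial_if\,\partial_iu]$, which settles the
case $r=1$. In general we may assume that the sum $m$ of the degrees is at most $d$. For independent
uniform points $x^1,\dots,x^r$ of the cube,
\[
r^{-m}\,\EE[f\,(u_1\diamond\dots\diamond u_r)]
=\EE\Big[f\Big(\frac{x^1+\dots+x^r}{r}\Big)u_1(x^1)\cdots u_r(x^r)\Big].
\]
It remains to apply the case $r=1$ successively in $x^1,\dots,x^r$.
\end{proof}

\subsection{The local constants}

The Sidon constant $\sid(\Bb^N_\Ss)$ is the supremum of $\sum_{S\in\Ss}|\widehat f(S)|$ over the unit
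ball of $\Bb^N_\Ss$. We also need the supremum of the same sum over the unit ball of $\Bb^N_{\le d}$,
and denote it by $L_d(\Ss)$.

For a finite dimensional space $X$, we write $\unc(X)$ for the infimum of the unconditional constants
of its bases. The Gordon--Lewis constant $\gl(X)$ is the supremum of $\gamma_1(u)/\pi_1(u)$ over all
nonzero operators $u\colon X\to\ell_2$. About it we use only the Gordon--Lewis inequality
$\gl(X)\le\unc(X)$, see \cite[Section~2]{DGMMM}.

The projection constant $\proj(X)$ is the supremum, over all spaces containing $X$ isometrically, of
the least norm of a projection onto $X$. By \cite[Theorem~4.1 and Corollary~4.2]{DGMMM}, for $d\ge2$
the following limit exists and satisfies
\begin{equation}\label{projlimit}
c\,d^{-1/4}\le\lim_{N\to\infty}\proj(\Bb^N_{=d-1})\binom N{d-1}^{-1/2}\le C\,d^{-1/4}.
\end{equation}

\subsection{Gaussian limits}\label{gauss}

Let $\gamma$ be $j$-homogeneous and $1\le a<j$. We denote by $M_a(\gamma)$ the matrix, indexed by sets
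with $|S|=a$ and $|T|=j-a$, whose entry is $\widehat\gamma(S\cup T)$ if $S\cap T=\emptyset$ and $0$
otherwise. It represents the bilinear form $(u,v)\mapsto\EE[\gamma\,(u\diamond v)]$, and its
Hilbert--Schmidt norm is at most $2^j\|\gamma\|_2$. We write $\|M_a(\gamma)\|$ for its operator norm.

\begin{theorem}[\cite{NP,PTu,MOO}]\label{clt}
For each $n$ let $\gamma_{1,n},\dots,\gamma_{r,n}$ be homogeneous functions on a Boolean cube, of
fixed degrees $j_1,\dots,j_r\ge1$. Suppose that their covariances converge, that
$\max_i\|\partial_i\gamma_{l,n}\|_2\to0$, and that $\|M_a(\gamma_{l,n})\|\to0$ for all $l$ and
$1\le a<j_l$. Then $(\gamma_{1,n},\dots,\gamma_{r,n})$ converges to a centered Gaussian vector, in
distribution and with all moments.
\end{theorem}

Indeed, the norms of the nontrivial contractions of the kernel of $\gamma$ are multiples of the
Hilbert--Schmidt norms of the matrices $M_a(\gamma)M_a(\gamma)^{\mathsf T}$, so they tend to zero. For
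Gaussian inputs the statement is therefore the theorem of Nualart and Peccati \cite{NP}, in the
multivariate form of Peccati and Tudor \cite{PTu}. The invariance principle \cite{MOO}, applied to
linear combinations, transfers it to the cube, and \eqref{hyper} gives convergence of the moments.

We also use two facts on centered jointly Gaussian variables, see \cite[Chapters~3 and~5]{Ja}. The
Wick product ${:}\gamma_1\cdots\gamma_r{:}$ is $\gamma_1\cdots\gamma_r$ plus a linear combination of
proper subproducts. Wick products of different lengths are orthogonal, and
\begin{equation}\label{wick}
\big\langle{:}\gamma_1\cdots\gamma_r{:}\,,\,{:}\gamma'_1\cdots\gamma'_r{:}\big\rangle
=\sum_\pi\prod_{l=1}^r\langle\gamma_l,\gamma'_{\pi(l)}\rangle ,
\end{equation}
where $\pi$ runs over all permutations. Secondly, every polynomial $P$ of degree at most two in such
variables satisfies $\EE P^4\le81(\EE P^2)^2$.

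\section{The tail estimate}

The main result reads as follows.

\begin{theorem}\label{main}
For every $d$ there is $K_0(d)$ with the following property. If $1\le k\le d$, $K\ge K_0(d)$ and
$f\in\Bb^N_{\le d}$, then there is a family $\Tt$ of at most $K^k$ sets such that
\[
\Big(\sum_{|S|=k,\ S\notin\Tt}\widehat f(S)^2\Big)^{1/2}
\le 250\,\frac dk\,\frac{\|f\|_\infty}{\sqrt K}.
\]
\end{theorem}

\begin{corollary}
For every $d$ there is $M_0(d)$ such that, for $M\ge M_0(d)$ and $f\in\Bb^N_{\le d}$, some function
$g$ with at most $M$ nonzero Fourier coefficients satisfies
\[
\|f-g\|_2\le400\,M^{-\frac1{2d}}\,\|f\|_\infty .
\]
\end{corollary}

Indeed, keep the constant term, at most $M/2$ coefficients at level $d$, and at most $M/(2d)$
coefficients at each level $1\le k<d$. The lower levels contribute an error of smaller order in $M$.

The proof of Theorem~\ref{main} is given in Section~\ref{mainproof}, after two preparatory steps.

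\subsection{A Bernstein inequality}

The next lemma is the source of the linear dependence on $d$. Rotating multiplication operators on the
cube is an idea of Ben Efraim and Lust-Piquard \cite{BL}. Commutators with the degree operator were
used by Aaronson, Ben-David, Kothari, Rao and Tal \cite{ABKRT} to bound spectral sensitivity. Here we
evaluate such a commutator on a unimodular function.

\begin{lemma}\label{bernstein}
For every $f\in\Bb^N_{\le d}$, every $I\subset[N]$ and every real function $\Phi$ on the cube,
\[
\Big|\sum_{i\in I}\EE\big[\partial_if\,\sin(\partial_i\Phi)\big]\Big|\le d\,\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
On the complex space $L_2(\{-1,+1\}^N)$, let $F$ be multiplication by $f$, and let
$\Delta=\sum_{i\in I}x_i\partial_i$, so that $\Delta x^S=|S\cap I|\,x^S$. Put $\psi=e^{\ii\Phi/2}$ and
\[
p(t)=\big\langle e^{\ii t\Delta}Fe^{-\ii t\Delta}\psi,\psi\big\rangle .
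\]
Then $|p|\le\|f\|_\infty$. Since $\langle Fx^S,x^T\rangle=0$ when $S$ and $T$ differ in more than $d$
elements, $p$ is a trigonometric polynomial of degree at most $d$. Bernstein's inequality gives
$|p'(0)|\le d\|f\|_\infty$.

Let $x^{(i)}$ be the point $x$ with its $i$-th sign changed. We have
\[
(\Delta F-F\Delta)\psi(x)=\sum_{i\in I}x_i\,\partial_if(x)\,\psi(x^{(i)}),
\qquad
\psi(x^{(i)})\overline{\psi(x)}=e^{-\ii x_i\partial_i\Phi(x)} .
\]
Neither $\partial_if$ nor $\partial_i\Phi$ depends on $x_i$. Averaging over $x_i$ first, we obtain
\[
p'(0)=\ii\sum_{i\in I}\EE\big[x_i\,\partial_if\,e^{-\ii x_i\partial_i\Phi}\big]
=\sum_{i\in I}\EE\big[\partial_if\,\sin(\partial_i\Phi)\big].\qedhere
\]
\end{proof}

\subsection{Diffuse sequences}\label{diffuse}

In this subsection we fix sequences $K=K_n$, $N=N_n$ and $\rho=\rho_n$ with
\begin{equation}\label{regime}
K\to\infty,\qquad N=O(K),\qquad \rho\to\infty,\qquad \rho\le\log K .
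\end{equation}
We usually omit the index $n$. A sequence $u=(u_n)$ of functions on the cubes $\{-1,+1\}^{N_n}$ is
\emph{admissible} if its degrees and $L_2$-norms are bounded. It is \emph{diffuse} if, in addition,
there is a constant $A$ such that for all large $n$
\begin{equation}\label{defdiffuse}
|\widehat u(S)|\le\rho^AK^{-|S|/2}\qquad\text{for all }S .
\end{equation}
Since $N=O(K)$, a diffuse sequence satisfies
\begin{equation}\label{smallinf}
\max_i\|\partial_iu\|_2\le K^{-1/2+o(1)} .
\end{equation}
Sums and homogeneous parts of diffuse sequences are diffuse. The same holds for products. They are
admissible by \eqref{hyper}, and at most $2^{|S|}N^t$ pairs of sets have symmetric difference $S$ and
an intersection of size $t$. Each such pair contributes at most $\rho^{O(1)}K^{-|S|/2-t}$ to
$\widehat{uv}(S)$.

\begin{lemma}\label{sine}
Let $P$ be diffuse, and fix $\xi\in\mathbb R$ and $d$. Then $u=\sin(\xi P)$ satisfies
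\eqref{defdiffuse} for $|S|\le d$, with a suitable constant $A$.
\end{lemma}

\begin{proof}
Fix $S$ and write $P=\sum_{T\subset S}x^Tp_T$, where $p_T$ does not depend on the variables in $S$.
By \eqref{defdiffuse} and \eqref{regime}, $\|p_T\|_2\le\rho^{O(1)}K^{-|T|/2}$. We expand
\[
e^{\ii\xi P}=e^{\ii\xi p_\emptyset}\prod_{\emptyset\ne T\subset S}
\big(\cos(\xi p_T)+\ii x^T\sin(\xi p_T)\big),
\]
multiply by $x^S$, and average over the variables in $S$. A term survives only if the family
$\mathcal F$ of those $T$ for which the sine was chosen covers $S$. The modulus of that term is at
most $\prod_{T\in\mathcal F}|\xi p_T|$. By H\"older's inequality and \eqref{hyper}, this product has
expectation at most $\rho^{O(1)}K^{-|S|/2}$. The number of terms is bounded, and all bounds are
uniform in $S$.
\end{proof}

The following moment comparison replaces \eqref{hyper}, and its constant does not involve the degree.
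Its proof expresses a polynomial through almost Gaussian polynomials, in the spirit of De and
Servedio \cite{DS}.

\begin{proposition}\label{fourth}
Let $P$ be diffuse. Suppose that $\EE[P\,(u\diamond v\diamond w)]\to0$ for all diffuse homogeneous
sequences $u,v,w$ of positive degrees. Then
\[
\EE P^4\le81\,(\EE P^2)^2+o(1).
\]
\end{proposition}

\begin{proof}
It suffices to prove the inequality in the limit along an arbitrary free ultrafilter $\mathcal U$. On
admissible sequences put $\langle u,v\rangle=\lim_{\mathcal U}\EE[u_nv_n]$, and identify sequences at
distance zero. The $j$-homogeneous sequences then form a Hilbert space, being an ultraproduct of
Hilbert spaces. By \eqref{hyper}, the products $uv$ and $u\diamond v$ are well defined, and they are
continuous as long as the degrees are bounded.

Let $\Hh_j$ be the closure of the diffuse $j$-homogeneous sequences. These spaces are mutually
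orthogonal, $\Hh_0=\mathbb R$, and $\Hh_a\Hh_b\subset\Hh_0+\dots+\Hh_{a+b}$. For $j\ge1$, let $\Gg_j$
consist of the elements of $\Hh_j$ which are orthogonal to $\Hh_a\diamond\Hh_{j-a}$ for all
$1\le a<j$.

\smallskip\noindent\emph{Step 1: the elements of the spaces $\Gg_j$ are jointly Gaussian.}
Let $\gamma\in\Gg_j$. By \eqref{smallinf} and approximation,
$\lim_{\mathcal U}\max_i\|\partial_i\gamma_n\|_2=0$. Suppose that
$s=\lim_{\mathcal U}\|M_a(\gamma_n)\|>0$ for some $a$. Choose a diffuse $j$-homogeneous $\gamma'$ with
$2^j\|\gamma-\gamma'\|<s/3$, so that $\lim_{\mathcal U}\|M_a(\gamma'_n)\|\ge2s/3$. Whenever
$\|M_a(\gamma'_n)\|\ge s/2$, let $u_n,v_n$ be unit singular vectors for the largest singular value of
this matrix, viewed as homogeneous functions. For the other $n$ put $u_n=v_n=0$. The singular vector
equation and the Cauchy--Schwarz inequality give
\[
|\widehat u(S)|\le\frac2s\,N^{(j-a)/2}\rho^AK^{-j/2}\le\rho^{O(1)}K^{-a/2}.
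\]
So $u$ is diffuse, and likewise $v$. But $\langle\gamma,u\diamond v\rangle\ge2s/3-s/3>0$, contrary to
the definition of $\Gg_j$. Hence $s=0$.

Given finitely many such elements and one of their mixed moments, pass to a subsequence along which
this moment and the quantities in Theorem~\ref{clt} converge to their $\mathcal U$-limits. That
theorem shows that the mixed moments are those of a centered Gaussian vector.

\smallskip\noindent\emph{Step 2: Wick products.}
For $\gamma_l\in\Gg_{j_l}$, call $j_1+\dots+j_r$ the weight of ${:}\gamma_1\cdots\gamma_r{:}$. By
Step~1 and \eqref{wick}, Wick products of different weights are orthogonal. We claim that those of
weight $j$ span a dense subspace of $\Hh_j$ and satisfy
\begin{equation}\label{twowick}
{:}\gamma_1\cdots\gamma_r{:}=\gamma_1\diamond\dots\diamond\gamma_r .
\end{equation}
This is clear for $j=0$, where the empty product is $1$. Assume it for all weights below $j$. A Wick
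product of weight $j$ belongs to $\Hh_0+\dots+\Hh_j$, and by the inductive hypothesis it is orthogonal
to $\Hh_0,\dots,\Hh_{j-1}$. Therefore it equals its $j$-homogeneous part, which proves
\eqref{twowick}. Moreover, $\Hh_j$ is the closed span of $\Gg_j$ and the sets
$\Hh_a\diamond\Hh_{j-a}$, so density follows from the inductive hypothesis and \eqref{twowick}.

\smallskip\noindent\emph{Step 3: conclusion.}
By Step~2, $P$ lies in the closed span of the Wick products of weight at most $\deg P$. By
\eqref{twowick}, the assumption and continuity, it is orthogonal to those of length $r\ge3$. Thus it
lies in the closed span of those of length $r\le2$. Their linear combinations are polynomials of
degree at most two in jointly Gaussian variables. They satisfy the required inequality by
Section~\ref{gauss}, and it passes to $P$ by continuity.
\end{proof}

\subsection{Proof of the tail estimate}\label{mainproof}

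\begin{proof}[Proof of Theorem~\ref{main}]
Fix $k\le d$, and suppose that the assertion fails for a sequence $K=K_n\to\infty$ and functions
$f=f_n$ with $\|f\|_\infty=1$. Constants in the $O$-notation may depend on $d$.

\smallskip\noindent\emph{Step 1: reduction to $O(K)$ variables.}
Let $R$ be as in Lemma~\ref{crude}, and put $L=4R^{2k-1}$. Call a variable light if
$\|\partial_if\|_2<1/(RK)$, and heavy if $\|\partial_if\|_2>L/K$. By Lemma~\ref{crude}, the sum of
$\widehat f(S)^2$ over the sets containing a light variable is at most $1/K$. At most $R^2K$ variables
are not light, and at most $RK/L$ are heavy. So at most $(RK/L)(R^2K)^{k-1}=K^k/4$ sets of size $k$
contain a heavy variable and no light one. We put these sets into $\Tt$.

Let $h$ be obtained from $Kf$ by setting all light and all heavy variables equal to $0$. From now on
$N$ denotes the number of remaining variables. Then
\begin{equation}\label{hbounds}
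N\le R^2K,\qquad \|h\|_\infty\le K,\qquad \|\partial_ih\|_2\le L,\qquad
\sum_{S\ne\emptyset}\widehat h(S)^2=O(K).
\end{equation}
Since $60000+1<250^2$, we reach a contradiction if, for large $n$, we find at most $\frac34K^k$ sets
outside which the sum of $\widehat h(S)^2$ over $|S|=k$ is at most $60000\,(d/k)^2K$.

\smallskip\noindent\emph{Step 2: a gap in the sizes of the coefficients.}
For $S\neq\emptyset$ put $\theta(S)=|\widehat h(S)|K^{(|S|-1)/2}$. Let the integers $m=m_n$ tend to
infinity so slowly that $m^{m^m}\le\log K$. By \eqref{hbounds} and the pigeonhole principle, one of
the numbers $\rho=m^{m^l}$, $0\le l<m$, satisfies
\[
\sum_{\rho<\theta(S)\le\rho^m}\widehat h(S)^2=O(K/m).
\]
With this $\rho$ we are in the situation of \eqref{regime}. Decompose
\[
h=\widehat h(\emptyset)+g+r+b,
\]
where $g$, $r$ and $b$ collect the terms with $\theta(S)\le\rho$, with $\rho<\theta(S)\le\rho^m$, and
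with $\theta(S)>\rho^m$, respectively. Then $\|r\|_2^2=O(K/m)=o(K)$, and by \eqref{hbounds} the
function $b$ has only $o(K^k)$ terms at level $k$. It remains to treat $g$.

\smallskip\noindent\emph{Step 3: the derivatives of $g$.}
Put $\sigma_i=\|\partial_ig\|_2\le L$. We claim that for every fixed $s>0$ and all large $n$,
\begin{equation}\label{weak}
\sum_{i\colon\sigma_i\le s}\sigma_i^2\le11\,d\,s\,K .
\end{equation}
Call $i$ good if $\|\partial_ir\|_2\le m^{-1/4}$. Since $\sum_i\|\partial_ir\|_2^2\le d\|r\|_2^2$,
only $o(K)$ indices are not good. Let $i=i_n$ be any sequence of good indices. Then $P=\partial_ig$
is diffuse.

Suppose that a sequence $\varphi$ is bounded in $L_2$ and satisfies \eqref{defdiffuse} for $|S|\le d$.
Every nonzero coefficient of $\partial_ib$ at a set $T$ has modulus greater than $\rho^mK^{-|T|/2}$.
Hence
\[
|\EE[\partial_ib\,\varphi]|\le\rho^{A-m}\|\partial_ib\|_2^2\le\rho^{A-m}L^2\to0 .
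\]
As $i$ is good, it follows that
\begin{equation}\label{replace}
\EE[\partial_ih\,\varphi]=\EE[P\varphi]+o(1).
\end{equation}

We use \eqref{replace} twice. First let $\varphi=u\diamond v\diamond w$, with $u,v,w$ diffuse and
homogeneous of positive degrees. By Lemma~\ref{crude}, \eqref{hbounds} and \eqref{smallinf},
\[
|\EE[\partial_ih\,\varphi]|\le3^dR^3\,K\cdot K^{-3/2+o(1)}\to0 .
\]
So Proposition~\ref{fourth} applies, and $\EE P^4\le81\sigma_i^4+o(1)$. Next let
$\varphi=\sin(\xi P)$ with $\xi=1/(6s)$, which is allowed by Lemma~\ref{sine}. We have
$t\sin(\xi t)\ge\xi t^2-\xi^3t^4/6$ for all real $t$. If $\sigma_i\le s$, we therefore get
\[
\EE\big[\partial_ih\,\sin(\xi\partial_ig)\big]
\ge\xi\sigma_i^2\Big(1-\frac{81}{6}\xi^2s^2\Big)-o(1)
\ge\frac{\sigma_i^2}{10s}-o(1).
\]
The sequence of good indices was arbitrary, so the error is uniform over the set $I$ of good indices
with $\sigma_i\le s$. We sum over $I$ and apply Lemma~\ref{bernstein} to $h$ and $\Phi=\xi g$. Since
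$N=O(K)$, this gives $\sum_{i\in I}\sigma_i^2\le10\,dsK+o(K)$. The indices which are not good
contribute $o(K)$, and \eqref{weak} follows.

By \eqref{weak}, at most $44dK/s$ indices satisfy $s/2<\sigma_i\le s$. We apply this with
$2s,4s,\dots$ in place of $s$; only finitely many values are needed because $\sigma_i\le L$. For fixed
$s$ and large $n$ we obtain
\begin{equation}\label{count}
\#\{i\colon\sigma_i>s\}\le44\,dK/s .
\end{equation}

\smallskip\noindent\emph{Step 4: choice of the sets.}
Let $s_j=4^{-j}s_0$ with $s_0=4000\,d/k$, and let $t_i$ be the number of $j\in\{0,\dots,k\}$ with
$\sigma_i\le s_j$. Define
\[
\Tt'=\Big\{S\colon|S|=k,\ \sum_{i\in S}t_i\le k\Big\}.
\]
If $t_i=j\le k$, then $\sigma_i>s_j$. So \eqref{count} gives
$\sum_{i\colon t_i\le k}8^{-t_i}\le88\,dK/s_0$, and
\[
|\Tt'|\le\frac{8^k}{k!}\Big(\sum_{i\colon t_i\le k}8^{-t_i}\Big)^k
\le\Big(\frac{8e\cdot88\,dK}{k\,s_0}\Big)^k\le\frac{K^k}2 .
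\]
On the other hand, by \eqref{weak},
\[
\sum_{|S|=k,\ S\notin\Tt'}\widehat g(S)^2
\le\frac1k\sum_it_i\sigma_i^2
=\frac1k\sum_{j=0}^k\ \sum_{i\colon\sigma_i\le s_j}\sigma_i^2
\le\frac{44\,d\,s_0K}{3k}\le59000\Big(\frac dk\Big)^2K .
\]
By Step~2, the family $\Tt'$ together with the sets of size $k$ occurring in $b$ has the properties
required at the end of Step~1.
\end{proof}

\section{Sidon constants of large families}

Let $s_d(M)$ be the supremum of $\sid(\Bb^N_\Ss)$ over all $N$ and all families $\Ss$ of $M$ sets of
size at most $d$. Let $s_{d,k}(M)$ be the supremum of $L_d(\Ss)$ over all families of $M$ sets of size
exactly $k$. Theorem~\ref{main} determines both quantities up to universal factors.

\begin{theorem}\label{families}
For $2\le k\le d$,
\begin{align*}
\frac2\pi&\le\liminf_{M\to\infty}\frac{s_d(M)}{M^{\frac{d-1}{2d}}}
\le\limsup_{M\to\infty}\frac{s_d(M)}{M^{\frac{d-1}{2d}}}\le2000,\\
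\frac d{5k}&\le\liminf_{M\to\infty}\frac{s_{d,k}(M)}{M^{\frac{k-1}{2k}}}
\le\limsup_{M\to\infty}\frac{s_{d,k}(M)}{M^{\frac{k-1}{2k}}}\le2000\,\frac dk .
\end{align*}
\end{theorem}

For the lower bounds, here and in the next section, we start from complex examples and apply the
following lemma.

\begin{lemma}\label{amplify}
Let $\Ss$ be a family of sets of size $k\le d$. Let $P$ be a complex function on the cube with spectrum
in $\Ss$ and $\|P\|_\infty\le1$, and put $W=\sum_S|\widehat P(S)|$. Then
\[
\sid(\Bb^N_\Ss)\ge\frac2\pi\,W,\qquad
L_d(\Ss)\ge\frac{2d}{3\pi k}\,W-C_d\,|\Ss|^{1/2}\|P\|_2^3 .
\]
\end{lemma}

\begin{proof}
Averaging over $\theta$, we find $g=\operatorname{Re}(e^{\ii\theta}P)$ with
$\sum_S|\widehat g(S)|\ge\frac2\pi W$. This is the first claim. Let $m$ be the largest odd integer not
exceeding $d/k$, so that $m\ge d/(3k)$. If $T_m$ is the Chebyshev polynomial, then $T_m(g)$ lies in
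the unit ball of $\Bb^N_{\le d}$ and differs from $\pm mg$ by at most $C_d|g|^3$. By \eqref{hyper},
this difference has $L_2$-norm at most $C_d\|P\|_2^3$. The Cauchy--Schwarz inequality gives the second
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{families}]
Let $f$ lie in the unit ball of $\Bb^N_{\le d}$, and let $c_1\ge c_2\ge\cdots$ be the moduli of its
coefficients at level $k$. For $j\ge2K_0(d)^k$, Theorem~\ref{main} with $K^k=j/2$ gives
\[
\frac j2\,c_j^2\le\sum_{l>j/2}c_l^2\le\Big(250\,\frac dk\Big)^2\Big(\frac2j\Big)^{1/k},
\qquad\text{so that}\qquad
c_j\le500\,\frac dk\,j^{-\frac{k+1}{2k}} .
\]
All $c_j$ are at most $1$, and $2k/(k-1)\le4$. Summing over $j\le M$, we obtain
\begin{equation}\label{upper}
s_{d,k}(M)\le2K_0(d)^k+2000\,\frac dk\,M^{\frac{k-1}{2k}} .
\end{equation}
Levels $0$ and $1$ contribute at most $1+R$ by Lemma~\ref{crude}, so
$s_d(M)\le1+R+\sum_{k=2}^ds_{d,k}(M)$. Here the terms with $k<d$ are of smaller order in $M$, and both
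upper bounds follow.

For the lower bounds we use the example of Bohnenblust and Hille \cite{BHi}. Let
$K=\lfloor M^{1/k}\rfloor$, let $U$ be the unitary Fourier matrix of order $K$, and let $D(x)$ be the
diagonal matrix with diagonal $x$. For $x^1,\dots,x^k\in\{-1,+1\}^K$ put
\[
P=K^{-1}\,\mathbf 1^{\mathsf T}D(x^k)\,U\,D(x^{k-1})\cdots U\,D(x^1)\,\mathbf 1 .
\]
Then $|P|\le1$, and $P$ has $K^k$ coefficients, each of modulus $K^{-(k+1)/2}$. Thus
$W=K^{(k-1)/2}$ and $\|P\|_2=K^{-1/2}$, and Lemma~\ref{amplify} gives both lower bounds.
\end{proof}

\section{Sidon vs projection constant}

We now specialize to the full families.

\begin{theorem}\label{sidproj}
For every $d\ge2$,
\[
\frac1{4d^{1/4}}\le\liminf_{N\to\infty}\frac{\sid(\Bb^N_{=d})}{\binom N{d-1}^{1/2}}
\le\limsup_{N\to\infty}\frac{\sid(\Bb^N_{\le d})}{\binom N{d-1}^{1/2}}\le2000 .
\]
Consequently, for all $N\ge N_0(d)$,
\[
c\,\proj(\Bb^N_{=d-1})\le\sid(\Bb^N_{=d})\le\sid(\Bb^N_{\le d})\le C\,d^{1/4}\,\proj(\Bb^N_{=d-1}).
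\]
\end{theorem}

The same proof describes the Fourier growth at all levels. Let $\Ss^N_k$ be the family of all subsets
of $[N]$ of size $k$.

\begin{theorem}\label{growth}
For $2\le k\le d$,
\[
\frac1{12\,k^{1/4}}\,\frac dk\le\liminf_{N\to\infty}\frac{L_d(\Ss^N_k)}{\binom N{k-1}^{1/2}}
\le\limsup_{N\to\infty}\frac{L_d(\Ss^N_k)}{\binom N{k-1}^{1/2}}\le2000\,\frac dk .
\]
\end{theorem}

The example of Bohnenblust and Hille uses only an exponentially small proportion of $\Ss^N_k$, so it
does not suffice here. Random signs, and the random unitary chains used on the polydisc in \cite{PT},
give $k^{-1/2}$ in place of $k^{-1/4}$. We use a chain of contractions whose coefficients depend on
the gaps between consecutive elements of $S$.

\subsection{A contraction with prescribed moduli}

Fix $k$, let $a(t)=\sqrt k\,e^{-kt/2}$, and put $\alpha_l=N^{-1/2}a(l/N)$ for $l\ge1$. Note that
$\int_0^\infty a^2=1$ and $\|\alpha\|_{\ell_2}\le1$. The next lemma rests on the stationary phase
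construction familiar from the theory of flat polynomials, see \cite{Ka}.

\begin{lemma}\label{chirp}
For each $N$ there is an analytic function $B(z)=\sum_{l\ge1}b_lz^l$, bounded by $1$ on the unit disc,
such that $\sum_l(|b_l|-\alpha_l)^2\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Given $\eta>0$, take a smooth function $0\le\omega\le1$ with compact support in $(0,\infty)$ and
$\int\omega a^2\ge1-\eta$. Let $\phi'(t)=2\pi e^{-kt}$, so that $\phi''=-2\pi a^2$, and define the
polynomial
\[
G(z)=\sum_{l\ge1}\omega(l/N)\,\alpha_l\,e^{\ii N\phi(l/N)}z^l .
\]
For $0<\theta<2\pi$, Poisson summation gives
\[
G(e^{-\ii\theta})=\sqrt N\sum_{j\in\mathbb Z}\int\omega(t)a(t)\,
e^{\ii N(\phi(t)-(\theta+2\pi j)t)}\,dt .
\]
For $j\ne0$ the integral is $O(N^{-2}j^{-2})$, by two integrations by parts. For $j=0$ the phase has
a single critical point $t_\theta$, given by $\phi'(t_\theta)=\theta$. By the method of stationary
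phase,
\[
|G(e^{-\ii\theta})|\to\omega(t_\theta)\,a(t_\theta)\sqrt{2\pi/|\phi''(t_\theta)|}=\omega(t_\theta).
\]
With normalized measure on the circle, Fatou's lemma yields
$\liminf\|G\|_1\ge\int\omega a^2\ge1-\eta$, while $\|G\|_2\le1$. Hence
$\delta=\big\||G|-1\big\|_2$ satisfies $\limsup\delta^2\le2\eta$.

Let $E$ be the outer function with boundary modulus $\min\{1,1/|G|\}$ and
$E(0)=\exp(-\int\log_+|G|)$. Then $E(0)\ge1-\delta$, so $\|E-1\|_2^2\le2\delta$. The function $B=GE$
is bounded by $1$, vanishes at $0$, and satisfies $\|B-G\|_2\le\sqrt{2\delta}+2\delta$. Finally,
$\sum_l(1-\omega(l/N))^2\alpha_l^2\to\int(1-\omega)^2a^2\le\eta$. The lemma follows by letting $\eta$
tend to zero slowly with $N$.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorems~\ref{sidproj} and~\ref{growth}]
Since $\binom Nk^{1/k}\ge N/k$, we have $\binom Nk^{(k-1)/k}\le\binom N{k-1}$. Moreover,
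$\dim\Bb^N_{\le d}=(1+o(1))\binom Nd$. So the upper bounds follow from Theorem~\ref{families}.

For the lower bounds take $B$ from Lemma~\ref{chirp}, with $b_l=0$ for $l\le0$. The Toeplitz matrix
$T=(b_{i-j})_{0\le i,j\le N}$ is a contraction. Let $D(x)$ be the diagonal matrix with entries
$0,x_1,\dots,x_N$. For a nonnegative unit vector $v$ supported on $[N]$ define
\[
P(x)=v^{\mathsf T}\big(D(x)T\big)^ke_0
=\sum_{1\le i_1<\dots<i_k\le N}b_{i_1}b_{i_2-i_1}\cdots b_{i_k-i_{k-1}}\,v_{i_k}\,
x_{i_1}\cdots x_{i_k}.
\]
Then $P$ is $k$-homogeneous and $|P|\le1$. With $\beta_l=|b_l|$ and $*$ denoting convolution of
sequences,
\[
W=\sum_S|\widehat P(S)|=\sum_{m=1}^Nv_m\,\beta^{*k}(m),\qquad \|P\|_2\le\max_mv_m .
\]
Only the restrictions of $\alpha$ and $\beta$ to $[N]$ matter, and these have $\ell_1$-norm at most
$\sqrt N$. By Young's inequality and Lemma~\ref{chirp},
\[
\|\beta^{*k}-\alpha^{*k}\|_{\ell_2([N])}\le k\,N^{\frac{k-1}2}\|\beta-\alpha\|_{\ell_2}
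=o\big(N^{\frac{k-1}2}\big).
\]
Now $\alpha^{*k}(m)=(k/N)^{k/2}e^{-km/(2N)}\binom{m-1}{k-1}$. Using $k!\le e\,k^{k+1/2}e^{-k}$, we get
\[
\|\alpha^{*k}\|_{\ell_2([N])}^2\ge(1-o(1))\,\frac{k^ke^{-k}N^{k-1}}{(2k-1)\,((k-1)!)^2}
\ge\frac{1-o(1)}{2e\sqrt k}\binom N{k-1}.
\]
Choose $v$ proportional to the restriction of $\alpha^{*k}$ to $[N]$. Then
\[
W\ge\frac{1-o(1)}{\sqrt{2e}\;k^{1/4}}\binom N{k-1}^{1/2},\qquad \|P\|_2=O(N^{-1/2}).
\]
In Lemma~\ref{amplify} the error term is $O(N^{(k-3)/2})$, and $2/(\pi\sqrt{2e})>1/4$. This proves
both lower bounds. The comparison with the projection constant now follows from \eqref{projlimit}.
\end{proof}

\section{Sidon vs Gordon--Lewis constant}

The Sidon constant of $\Bb^N_{=d}$ is the unconditional constant of its Walsh basis. We finish by
showing that another basis is exponentially better.

\begin{theorem}\label{glthm}
For every $d\ge2$,
\[
\frac{e^{-d/2}}{3\sqrt d}\le\liminf_{N\to\infty}\frac{\unc(\Bb^N_{=d})}{\binom N{d-1}^{1/2}}
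\le\limsup_{N\to\infty}\frac{\unc(\Bb^N_{=d})}{\binom N{d-1}^{1/2}}\le2000\cdot2^{-\frac{d-1}2}.
\]
In particular, for all $N\ge N_0(d)$,
\[
\gl(\Bb^N_{=d})\le\unc(\Bb^N_{=d})\le C\,d^{1/4}\,2^{-d/2}\,\sid(\Bb^N_{=d}).
\]
\end{theorem}

\begin{proof}
Let $n=\lfloor N/2\rfloor$. Call a set of size $d$ exceptional if it contains one of the pairs
$\{2j-1,2j\}$, or if it is not contained in $[2n]$. The family $\mathcal E$ of these sets has
$O(N^{d-1})$ members. The functions $x^S$, $S\in\mathcal E$, together with
\[
\psi_{Q,\varepsilon}(x)=\prod_{j\in Q}\frac{x_{2j-1}+\varepsilon_jx_{2j}}2,
\qquad Q\in\Ss^n_d,\quad\varepsilon\in\{-1,+1\}^Q,
\]
form a basis of $\Bb^N_{=d}$. Let
$f=\sum c_{Q,\varepsilon}\psi_{Q,\varepsilon}+\sum_{S\in\mathcal E}\widehat f(S)x^S$ have norm at most
$1$. Fix a point $x$ and put $y_j=x_{2j-1}x_{2j}$. Then $|\psi_{Q,\varepsilon}(x)|$ equals $1$ if
$\varepsilon=y|_Q$, and $0$ otherwise. Consider the function
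\[
u\mapsto f(u_1,y_1u_1,\dots,u_n,y_nu_n),\qquad u\in\{-1,+1\}^n,
\]
where the last variable of $f$ is set to $0$ if $N$ is odd. It lies in the unit ball of
$\Bb^n_{\le d}$. Exceptional monomials vanish or drop in degree under this substitution, so the
coefficients at level $d$ are exactly the numbers $c_{Q,y|_Q}$. Hence
\[
\sum_{Q,\varepsilon}|c_{Q,\varepsilon}\psi_{Q,\varepsilon}(x)|+\sum_{S\in\mathcal E}|\widehat f(S)|
\le L_d(\Ss^n_d)+L_d(\mathcal E),
\]
and the right-hand side bounds the unconditional constant of our basis. By \eqref{upper},
$L_d(\mathcal E)=o(N^{(d-1)/2})$. Theorem~\ref{growth} now gives the upper bound, and
Theorem~\ref{sidproj} gives the last assertion.

The lower bound is a form of the averaging argument of Pisier \cite{Pi} and Sch\"utt \cite{Sc}. Put
$D=\binom Nd$. Let $(\psi_j)_{j\le D}$ be any basis of $\Bb^N_{=d}$, with unconditional constant
$\kappa$, and let $\varphi_j\in\Bb^N_{=d}$ be the biorthogonal functions. For all $f\in\Bb^N_{=d}$ and
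all $x$ we have $\sum_j|\EE[f\varphi_j]|\,|\psi_j(x)|\le\kappa\|f\|_\infty$. We average this over $x$,
and over $f=\sum_{|S|=d}\pm x^S$ with independent signs. The mean of $\|f\|_\infty$ is at most
$2\sqrt{ND}$, by the standard bound for a maximum of subgaussian variables. The mean of
$|\EE[f\varphi_j]|$ is at least $\|\varphi_j\|_2/\sqrt2$, by Khintchine's inequality. Finally,
$\|\psi_j\|_1\ge e^{-d/2}\|\psi_j\|_2$ by \cite[Theorem~2]{IT}, and
$\|\varphi_j\|_2\|\psi_j\|_2\ge1$. Therefore
\[
\kappa\ge\frac{e^{-d/2}}{2\sqrt2}\sqrt{\frac DN},
\]
and $D/N=(1+o(1))\binom N{d-1}/d$ completes the proof.
\end{proof}

\end{document}
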